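\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal P^+}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title[Oscillating Dirichlet Data: A Short Proof]{A Short Proof of Homogenization for Oscillating Dirichlet Data in General Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feldman's theorem on the periodic homogenization of fully nonlinear elliptic equations with oscillating Dirichlet data in bounded domains. The values of the half-space solutions at height $R$ span an interval that shrinks as $R$ grows. It is therefore enough to work at one fixed height, where a single compactness lemma gives both the continuity of the homogenized boundary data and its attainment in curved domains. Neither equidistribution theory nor a rate of convergence that is stable in the normal direction is needed.
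\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^2$ domain with inner unit normal $\nu_x$. We study the limit as $\e\to0$ of the solutions of
\begin{equation}\label{eq:eps}
\begin{cases}
G(D^2u^\e,x,\tfrac x\e)=0 &\text{in }\Omega,\\
u^\e(x)=g(x,\tfrac x\e) &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $g\in C^\alpha(\R^n\times\R^n)$ with $0<\alpha<1$, and $G(M,x,y)=F^x(M,y)+f(x,y)$, where $F^x$ is uniformly elliptic and positively homogeneous. All data are $\Z^n$-periodic in $y$. The hypotheses are those of \cite{F} and are listed in Section \ref{sec:operators}.

\medskip

Interior homogenization, with an effective operator $\overline F$, goes back to Evans \cite{E89,E92}. Oscillating Dirichlet data were treated by G\'erard-Varet and Masmoudi \cite{GVM} for linear systems in divergence form, and by Barles and Mironescu \cite{BM} for nonlinear equations in half-spaces. Feldman \cite{F} proved homogenization of \eqref{eq:eps} in general domains, building on work of Choi, Kim and Lee \cite{CKL} and Choi and Kim \cite{CK} on the Neumann problem. Lee and Yoo \cite{LY} obtained a closely related result under stronger hypotheses, and Zhang \cite{Z} proved a parabolic version. Feldman and Kim \cite{FK} showed that the effective boundary data can be discontinuous.

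\medskip

As in \cite{BM}, blowing up at the boundary leads to a cell problem in a half-space $P=P(p,\nu):=\{y:(y-p)\cdot\nu>0\}$,
\begin{equation}\label{eq:cell}
\begin{cases}
F(D^2v_P,y)=0 &\text{in }P,\\
v_P=\psi &\text{on }\partial P,
\end{cases}
\qquad v_P\text{ bounded}.
\end{equation}
A direction $\nu\in S^{n-1}$ is \emph{rational} if $\nu\in\R\Z^n$, and \emph{irrational} otherwise. For rational $\nu$ the limit of $v_P$ far from $\partial P$ may depend on $p$. So no boundary value is prescribed on $\Gamma(\Omega):=\{x\in\partial\Omega:\nu_x\in\R\Z^n\}$, and the homogenized problem is
\begin{equation}\label{eq:hom}
\begin{cases}
\overline F(D^2\overline u,x)=0 &\text{in }\Omega,\\
\overline u=\overline g &\text{on }\partial\Omega\setminus\Gamma(\Omega).
\end{cases}
\end{equation}

The following is the main theorem of \cite{F}. The exponent $\beta_0=\beta_0(n,\lambda,\Lambda,\gamma)>\max\{0,\frac\lambda\Lambda(n-1)-1\}$ is the same as there, and is defined in Section \ref{sec:partial}.

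\begin{thm}[Feldman]\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item Let $F$ satisfy \textup{(F1)--(F4)}, let $\psi\in C^\alpha(\R^n)$ be periodic, and let $\nu$ be irrational. There is a constant $\overline\mu(\psi,F,\nu)$ such that
\[
\sup_{p\in\R^n}\ \sup_{y\in P(p,\nu)}|v_{P(p,\nu)}(y+R\nu)-\overline\mu(\psi,F,\nu)|\to0\quad\text{as }R\to\infty .
\]
Moreover $\overline\mu$ is jointly continuous at $(\psi,F,\nu)$, for uniform convergence of the data and locally uniform convergence of the operators. The approximating directions may be rational, with $\overline\mu$ defined for them as in Section \ref{sec:cell}.
\item Suppose that $\mathcal H^{\beta_0}(\Gamma(\Omega))=0$ for some $\gamma\in(0,1)$, as is the case if $\dim_{\mathcal H}\Gamma(\Omega)<\beta_0$. Then
\[
\overline g(x):=\overline\mu(g(x,\cdot),F^x,\nu_x)
\]
is continuous at every point of $\partial\Omega\setminus\Gamma(\Omega)$, problem \eqref{eq:hom} has a unique bounded solution $\overline u$, and $u^\e\to\overline u$ locally uniformly in $\Omega$.
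\end{enumerate}
\end{thm}

The difficulty is that every irrational direction is a limit of rational ones. In \cite{F} it is handled quantitatively. The rate of convergence in (i) is bounded by a discrepancy, and the discrepancy is shown to be continuous in $\nu$. A localization lemma and a choice of several scales then give a modulus of continuity for $\overline\mu$. Finally $u^\e$ is blown up at each boundary point near a given irrational one, using both the stability of the rate and the continuity of $\overline\mu$. The proof in \cite{LY} also passes through convergence that is uniform over nearby directions.

\medskip

Our observation is that the maximum principle makes these steps unnecessary. Let $I_R$ be the smallest closed interval containing the values at height $R$ of \emph{all} the solutions $v_P$ with normal $\nu$. The proof rests on three facts.
\begin{enumerate}[(1)]
\item The intervals $I_R$ are nested.
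\item If $\nu$ is irrational, they shrink to a point. This concerns one direction only, and uses only that $\Z^n\cdot\nu$ is dense in $\R$.
\item For fixed $R$, the values at height $R$ stay close to $I_R$ when the data and the operator are perturbed and the boundary is tilted or bent. This follows from compactness.
\end{enumerate}
Fix $R$ so that $I_R$ is short. By (1) and (3), the limits of all nearby cell problems lie close to $I_R$, which is the continuity of $\overline\mu$. By (3) again, $u^\e$ lies close to $I_R$ on a piece of the surface $\{\dist(\cdot,\partial\Omega)=\e R\}$ whose size does not depend on $\e$. A barrier turns this into the boundary condition in \eqref{eq:hom}. That step does not use the continuity of $\overline\mu$, and it involves the cell problem in one direction only.

\begin{rem}
The statement in \cite{F} refers to lemmas that contain a rate of convergence and a modulus of continuity. We do not need these estimates, but we recover them in a sharper form in Section \ref{sec:rates}.
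\end{rem}

\begin{rem}
Several ingredients are borrowed. The blow-up and the retreat to distance $\e R$ are from \cite{BM,F}. The use of lattice translations with an interior oscillation estimate is from \cite{CKL,CK,F}. Monotonicity in the height is used in \cite{LY} to show that a single solution has a limit, and exponential decay for data periodic along the boundary is proved in \cite{FK}. The barrier in Lemma \ref{lem:barrier} is of a classical kind. Section \ref{sec:partial} is Feldman's argument, with a finite cover in place of a countable one and a cutoff to localize the singular solution. What is new is the reduction to one fixed height through (1) and (3).
\end{rem}

\subsection{Outline of the Paper}
Section \ref{sec:setup} lists the standard results that we quote and constructs a barrier. Section \ref{sec:cell} proves (1)--(3) and Theorem \ref{thm:main}(i). Section \ref{sec:partial} proves comparison for \eqref{eq:hom}, and Section \ref{sec:hom} proves Theorem \ref{thm:main}(ii). The appendix verifies two background facts that \cite{F} uses without proof. No result of \cite{F} is assumed.

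\section{Set Up}\label{sec:setup}

\subsection{Notations}
Periodic means $\Z^n$-periodic. We write $[\psi]$ for the $C^\alpha$ seminorm of $\psi$ and $\|M\|$ for the operator norm of a symmetric matrix. Unless we say otherwise, constants $C,c>0$ depend only on $n,\lambda,\Lambda,\alpha$. Differential inequalities are meant in the viscosity sense \cite{CIL}, with subsolutions upper semicontinuous and supersolutions lower semicontinuous. For $w$ defined in an open set $D$, the inequality $w\le\phi$ at $q\in\partial D$ means $\limsup_{D\ni y\to q}w(y)\le\phi(q)$.

\subsection{Irrational Directions}
Call a direction $\nu$ \emph{$(h,N)$-dense} if every point of $\R^n$ is congruent modulo $\Z^n$ to a point $p$ with $|p|<N$ and $|p\cdot\nu|\le h$.

\begin{lem}\label{lem:dense}
If $\nu$ is irrational and $h>0$, then $\nu$ is $(h,N)$-dense for some $N$.
\end{lem}

\begin{proof}
The subgroup $\Z^n\cdot\nu$ of $\R$ is not of the form $t\Z$, since that would give $\nu\in t\Z^n$. Hence it is dense, and the open slabs $\{q:|(q-z)\cdot\nu|<h\}$, $z\in\Z^n$, cover $\R^n$. Finitely many of them cover $[0,1]^n$, and this bounds $|q-z|$.
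\end{proof}

\subsection{The Operators}\label{sec:operators}
Fix $0<\lambda<\Lambda$. We use the following conditions on $F(M,y)$.
\begin{enumerate}[(F1)]
\item $|F(M,y)-F(M,y')|\le L|y-y'|(1+\|M\|)$ for some $L>0$.
\item $\lambda\Tr X\le F(M,y)-F(M+X,y)\le\Lambda\Tr X$ whenever $X\ge0$.
\item $F(M,\cdot)$ is periodic.
\item $F(tM,y)=tF(M,y)$ for $t>0$.
\end{enumerate}
In \eqref{eq:eps} we assume that each $F^x$ satisfies (F2)--(F4), that $F^x(M,y)$ satisfies (F1) in the joint variable $(x,y)$, and that $f$ is bounded, Lipschitz and periodic in $y$.

The Pucci operator $\PP(M)=\Lambda\Tr M_+-\lambda\Tr M_-$ is monotone and subadditive. We call $w$ a \emph{Pucci subsolution} if $-\PP(D^2w)\le0$. By (F2), a solution of $F(D^2u,y)=0$ satisfies
\begin{equation}\label{eq:pucci}
-\PP(D^2(\pm u))\le K,\qquad K=\sup|F(0,\cdot)|.
\end{equation}

\subsection{Comparison, Regularity and Interior Homogenization}
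We use Perron's method, the stability of viscosity solutions under locally uniform limits \cite{CIL}, and the following standard results.

\begin{enumerate}[(A)]
\item \emph{Differences} (\cite{IL,CIL}; see also the appendix). If $F$ satisfies (F1) and (F2), then a subsolution of $F=0$ minus a supersolution is a Pucci subsolution.
\item \emph{The Krylov--Safonov estimate} \cite[Proposition 4.10]{CC}. There is $\theta(n,\lambda,\Lambda)>0$ such that, if $u$ is continuous and $-\PP(D^2(\pm u))\le K$ in $B_r(y)$, then
\[
\osc_{B_s(y)}u\le C(s/r)^\theta\Big(\osc_{B_r(y)}u+Kr^2\Big)\quad\text{for }0<s\le r.
\]
\item \emph{Interior homogenization} \cite{E89,E92,AB,CSW}. For each $(M,x)$ there is a unique constant $\overline F(M,x)$ such that $G(M+D^2\chi,x,y)=\overline F(M,x)$ has a periodic solution $\chi(y)$. The operator $\overline F$ satisfies (F2). If the $u^\e$ are uniformly bounded and solve the equation in \eqref{eq:eps}, then
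\[
u^*(x)=\limsup_{\e\to0,\,x'\to x}u^\e(x')\quad\text{and}\quad u_*(x)=\liminf_{\e\to0,\,x'\to x}u^\e(x')
\]
are respectively a subsolution and a supersolution of $\overline F=0$ in $\Omega$.
\end{enumerate}
The operator $\overline F$ also satisfies (F1), as we check in the appendix.

\subsection{A Barrier}
In the next lemma the point $p$ is not required to lie on $\partial D$.

\begin{lem}\label{lem:barrier}
Let $D\subset\R^n$ be open, $p\in\R^n$ and $K>0$. Let $w$ be upper semicontinuous and bounded above in $D$, with $w\le K|y-p|^\alpha$ on $\partial D$.
\begin{enumerate}[(a)]
\item Suppose that $D$ lies in a half-space with $p$ on its boundary and that $w$ is a Pucci subsolution. Then $w\le CK|y-p|^\alpha$ in $D$.
\item Suppose that $D$ is disjoint from a ball of radius $\rho$ with $p$ on its boundary, and that $w\le K$ and $-\PP(D^2w)\le K$ in $D$. Then the same bound holds, with $C$ depending also on $\rho$.
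\end{enumerate}
\end{lem}

\begin{proof}
In case (a) let $d$ be the distance to the boundary of the half-space and put $\rho=\infty$. In case (b) let $d$ be the distance to the ball. In $D$ we have $0<d\le|y-p|$, $|Dd|=1$ and $D^2d\le I/\rho$. Set
\[
b_p(y)=|y-p|^\alpha+A\,d(y)^\alpha,\qquad A=\frac{3n\Lambda}{\lambda(1-\alpha)} .
\]
Since $D^2|y-p|^\alpha\le\alpha|y-p|^{\alpha-2}I\le\alpha d^{\alpha-2}I$, wherever $d\le\rho/A$ we have
\[
D^2b_p\le\alpha d^{\alpha-2}\big(2I-A(1-\alpha)Dd\otimes Dd\big),\quad\text{so}\quad-\PP(D^2b_p)\ge\alpha n\Lambda d^{\alpha-2}.
\]
In case (a), $w-Kb_p$ therefore has no local maximum in $D$. It is nonpositive on $\partial D$ and near infinity, so it is nonpositive in $D$.

In case (b), let $r=\rho/A$ and choose $C_1\ge\max\{1,r^{-\alpha}\}$ with $C_1\alpha n\Lambda r^{\alpha-2}>1$. Then $w-C_1Kb_p$ is nonpositive on $\partial D$ and in $D\setminus B_r(p)$, and has no local maximum in $D\cap B_r(p)$. So it is nonpositive in $D$. In both cases we conclude from $b_p\le(1+A)|y-p|^\alpha$.
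\end{proof}

Letting $K\to0$ in (a) gives the \emph{maximum principle} in any open subset $D$ of a half-space: a Pucci subsolution that is bounded above in $D$ and nonpositive on $\partial D$ is nonpositive.

\section{The Cell Problem}\label{sec:cell}

Let $F$ satisfy (F1)--(F4) and let $\psi\in C^\alpha(\R^n)$ be periodic. By (A) and the maximum principle, comparison holds for bounded sub- and supersolutions of \eqref{eq:cell}. Perron's method gives a unique solution $v_P$; the barriers are $\inf\psi$, $\sup\psi$ and $\psi(p)\pm[\psi]b_p$ for $p\in\partial P$.

For $P=P(p,\nu)$ write $d_P(y)=(y-p)\cdot\nu$. Lemma \ref{lem:barrier}(a), applied to $\pm(v_P-\psi(p))$ for each $p\in\partial P$, gives $|v_P-\psi|\le C[\psi]d_P^\alpha$ in $\overline P$. If $P'$ is another half-space, then $d_P$ or $d_{P'}$ vanishes at each point of $\partial(P\cap P')$. Hence
\begin{equation}\label{eq:two}
|v_P-v_{P'}|\le C[\psi]\,|d_P-d_{P'}|^\alpha\quad\text{on }\partial(P\cap P').
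\end{equation}

For any $\nu\in S^{n-1}$ and $R\ge0$, the function $V_R(p):=v_{P(p,\nu)}(p+R\nu)$ is periodic, by uniqueness. Define
\[
\mu_R^-=\inf_{\R^n}V_R,\qquad\mu_R^+=\sup_{\R^n}V_R,\qquad I_R=I_R(\psi,F,\nu)=[\mu_R^-,\mu_R^+].
\]
The maximum principle in $\{d_P>R\}$ shows that
\begin{equation}\label{eq:trap}
v_P(y)\in I_R\quad\text{whenever $P$ has normal $\nu$ and }d_P(y)\ge R.
\end{equation}
Thus the intervals $I_R$ decrease, as $R\to\infty$, to a nonempty interval $[\mu^-,\mu^+]$. We let $\overline\mu(\psi,F,\nu)$ be any point of $[\mu^-,\mu^+]$. This includes the choice made in \cite{F}, which is the midpoint of the extreme limiting values of $v_P(y+R\nu)$. For irrational $\nu$ there is only one choice.

\begin{lem}\label{lem:shrink}
If $\nu$ is $(h,N)$-dense, then the length of $I_R$ satisfies
\[
|I_R|\le C[\psi]\big(e^{-cR/N}+h^\alpha\big)\quad\text{for all }R\ge0.
\]
In particular $\mu^-=\mu^+$ if $\nu$ is irrational.
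\end{lem}

\begin{proof}
Fix $k\ge2$ so that the factor $Ck^{-\theta}$ in (B) is at most $\frac12$. Let $T=R+kN$ and $v=v_{P(0,\nu)}$. By periodicity, every value of $V_T$ is taken at a point $p$ with $|p|<N$ and $|p\cdot\nu|\le h$. For such $p$, (A), \eqref{eq:two} and the maximum principle give
\[
|V_T(p)-v(p+T\nu)|\le C[\psi]h^\alpha .
\]
By (B) and then \eqref{eq:trap},
\[
|I_T|\le\osc_{B_N(T\nu)}v+C[\psi]h^\alpha\le\tfrac12\osc_{B_{kN}(T\nu)}v+C[\psi]h^\alpha\le\tfrac12|I_R|+C[\psi]h^\alpha .
\]
Iterating from $|I_0|=\osc\psi\le C[\psi]$ proves the estimate, since $|I_R|$ is monotone. If $\nu$ is irrational, use Lemma \ref{lem:dense} and let $R\to\infty$ and then $h\to0$.
\end{proof}

The next lemma holds for every direction, rational or not.

\begin{lem}[Stability at a fixed height]\label{lem:stable}
Let $D_j$ be domains with interior and exterior tangent balls of radius $\rho_j\to\infty$ at every boundary point. Let $u_j\in C(\overline{D_j})$ be uniformly bounded solutions of
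\[
F_j(D^2u_j,y)=0\ \text{ in }D_j,\qquad u_j=\psi_j\ \text{ on }\partial D_j .
\]
Assume that the $F_j$ are continuous and satisfy \textup{(F2)}, that $\sup|F_j(0,\cdot)|$ and $\|\psi_j\|_{C^\alpha(\R^n)}$ are bounded, and that $F_j\to F$ and $\psi_j\to\psi$ locally uniformly. Let $p_j\in\partial D_j$ be a bounded sequence with inner normals $\nu_j\to\nu$. Then, for each $R>0$, every limit point of $u_j(p_j+R\nu_j)$ lies in $I_R(\psi,F,\nu)$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $u_j(p_j+R\nu_j)$ tends to the given limit point and $p_j\to p$. Let $P=P(p,\nu)$. The interior balls at $p_j$ show that each compact subset of $P$ lies in $D_j$ for large $j$. The exterior balls at $p_j$ show that $\limsup_j\dist(y,\partial D_j)\le d_P(y)$ for $y\in P$.

In view of \eqref{eq:pucci}, Lemma \ref{lem:barrier}(b) applies with $\rho=1$ to $\pm(u_j-\psi_j(q))$ at each $q\in\partial D_j$. It gives
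\[
|u_j-\psi_j|\le C'\dist(\cdot,\partial D_j)^\alpha\quad\text{in }D_j,
\]
with $C'$ independent of $j$. By (B), a further subsequence of $u_j$ converges locally uniformly in $P$ to a bounded solution $v$ of $F(D^2v,y)=0$. This limit satisfies $|v-\psi|\le C'd_P^\alpha$, so $v=v_P$ by uniqueness. Hence $u_j(p_j+R\nu_j)\to V_R(p)\in I_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{eq:trap} the supremum in the statement is at most $|I_R|$, which tends to zero by Lemma \ref{lem:shrink}.

Now let $(\psi_j,F_j,\nu_j)\to(\psi,F,\nu)$ and fix $R>0$. By comparison, replacing $\psi_j$ with $\psi$ changes each cell solution by at most $\|\psi_j-\psi\|_\infty$. By periodicity, the supremum defining $\mu_R^+(\psi,F_j,\nu_j)$ is reached within $1/j$ at some $p_j\in[0,1]^n$. Lemma \ref{lem:stable} with $D_j=P(p_j,\nu_j)$ then gives
\[
\limsup_{j\to\infty}\overline\mu(\psi_j,F_j,\nu_j)\le\limsup_{j\to\infty}\mu_R^+(\psi,F_j,\nu_j)\le\mu_R^+(\psi,F,\nu).
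\]
The lower bound is symmetric. Letting $R\to\infty$, we find that
\begin{equation}\label{eq:semi}
\text{every limit point of }\overline\mu(\psi_j,F_j,\nu_j)\text{ lies in }[\mu^-(\psi,F,\nu),\mu^+(\psi,F,\nu)].
\end{equation}
For irrational $\nu$ this interval is the single point $\overline\mu(\psi,F,\nu)$.
\end{proof}

\subsection{Quantitative Estimates}\label{sec:rates}
This subsection is not used in the proof of Theorem \ref{thm:main}. It shows that the estimates of \cite[Section 3]{F} are not lost.

\begin{lem}\label{lem:modulus}
If $\nu$ is $(h,N)$-dense, then for every $\nu'\in S^{n-1}$,
\[
|\overline\mu(\psi,F,\nu')-\overline\mu(\psi,F,\nu)|\le C[\psi]\big((N|\nu-\nu'|)^{\alpha/2}+h^\alpha\big).
\]
\end{lem}

\begin{proof}
Let $\eta=|\nu-\nu'|>0$. Given $y_0\in\R^n$ and $R>0$, set $p=y_0-R\nu$, $P=P(p,\nu)$ and $P'=P(y_0-R\nu',\nu')$. Then $|d_P(y)-d_{P'}(y)|\le\eta|y-y_0|\le\eta R+\eta|y-p|$. By \eqref{eq:two}, Lemma \ref{lem:barrier}(a) applies in $P\cap P'$ to $\pm(v_P-v_{P'})-KR^\alpha$ with $K=C[\psi]\eta^\alpha$. It gives $|v_P(y_0)-v_{P'}(y_0)|\le C[\psi](\eta R)^\alpha$. The endpoints of $I_R$ therefore move by at most this amount when $\nu$ is replaced with $\nu'$. So the two values of $\overline\mu$ differ by at most $|I_R(\psi,F,\nu)|+C[\psi](\eta R)^\alpha$. Take $R=(N/\eta)^{1/2}$, and use Lemma \ref{lem:shrink} with $e^{-cR/N}\le C(N/R)^\alpha$.
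\end{proof}

The estimates of \cite{F} are written in terms of $\omega_\nu(N)=2\min_jD^*_{\lfloor N\rfloor}(|\nu_j|/|\nu|_\infty)$ for $N>1$. In this paragraph $\nu_j$ denotes a coordinate of $\nu$, and
\[
D_m^*(t)=\sup_{0<a\le1}\big|m^{-1}\#\{1\le l\le m:lt-\lfloor lt\rfloor<a\}-a\big|.
\]
We claim that every $\nu$ is $(\omega_\nu(N),CN)$-dense. After reflections we may assume that all coordinates of $\nu$ are nonnegative. Let $\nu_i=|\nu|_\infty$, let $j$ attain the minimum, and put $t=\nu_j/\nu_i$. A subinterval of $[0,1)$ that misses the points $lt\bmod1$, $1\le l\le N$, has length at most $\omega_\nu(N)$. So for each $q\in[0,1]^n$ there are integers $l,l'$ with $1\le l\le N$ and $|q\cdot\nu/\nu_i-lt-l'|\le\omega_\nu(N)$. Then $|l'|\le CN$, and $p=q-le_j-l'e_i$ is the required point.

Now \eqref{eq:trap} and Lemma \ref{lem:shrink} give, for every direction, the rate $C[\psi]((N/R)^\alpha+\omega_\nu(N)^\alpha)$ of \cite{F}. They also give $\mu^+-\mu^-\le C[\psi]\inf_N\omega_\nu(N)^\alpha$. Together with \eqref{eq:semi}, which holds for every $\nu$, this is the estimate of \cite{F} for the dependence on $F$. Finally, for $\eta=|\nu-\nu'|\le1$, Lemma \ref{lem:modulus} implies the modulus $C[\psi](N^{\frac\alpha{1+\alpha}}\eta^{\frac\alpha{2+\alpha}}+\omega_\nu(N)^\alpha)$ obtained there.

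\section{Comparison with an Exceptional Boundary Set}\label{sec:partial}

Let $K_\gamma=\{x:x_n>(\gamma-1)|x|\}$. For $0<\gamma<1$, Armstrong, Sirakov and Smart \cite[Theorem 1]{ASS} show that there is a unique $\beta_0=\beta_0(n,\lambda,\Lambda,\gamma)>0$ for which
\[
-\PP(D^2\Phi)=0\ \text{ in }K_\gamma,\qquad\Phi=0\ \text{ on }\partial K_\gamma\setminus\{0\}
\]
has a positive solution $\Phi\in C(\overline{K_\gamma}\setminus\{0\})$ homogeneous of degree $-\beta_0$. By the Evans--Krylov theorem \cite[Theorem 6.6]{CC}, $\Phi\in C^2(K_\gamma)$. We also have $\beta_0>\frac\lambda\Lambda(n-1)-1$. Otherwise $|x|^{-\beta_0}$ would be a supersolution, and a multiple of it would touch $\Phi$ from above inside $K_\gamma$, against the strong maximum principle.

A domain $\Omega$ satisfies the \emph{strict $\gamma$ exterior cone condition} if there are $\gamma'>\gamma$ and $\rho>0$ such that, for each $\xi\in\partial\Omega$, some rotation $O_\xi$ maps $(\Omega-\xi)\cap B_\rho$ into $K_{\gamma'}$. A bounded $C^2$ domain satisfies it for every $\gamma\in(0,1)$.

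\begin{thm}[Feldman]\label{thm:partial}
Let $\Omega$ be any bounded domain with the strict $\gamma$ exterior cone condition, and let $\Gamma\subset\partial\Omega$ satisfy $\mathcal H^{\beta_0}(\Gamma)=0$. If a Pucci subsolution $w$ is bounded above in $\Omega$ and $w\le0$ on $\partial\Omega\setminus\Gamma$, then $w\le0$ in $\Omega$.
\end{thm}

\begin{proof}
Here constants may depend on $\Omega$ and $\gamma$. We may assume that $w\le1$ and that $|x|^{-\beta_0}\le\Phi\le C|x|^{-\beta_0}$ in $K_{\gamma'}$. Take $\zeta\in C_c^\infty(B_\rho)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{\rho/2}$. Since $\overline{K_{\gamma'}}\setminus\{0\}\subset K_\gamma$, we have $\PP(D^2(\zeta\Phi))\le C$ in $K_{\gamma'}$. For $\xi\in\partial\Omega$ set
\[
\Phi_\xi(x)=(\zeta\Phi)\big(O_\xi(x-\xi)\big)+C_1\big((\diam\Omega)^2-|x-\xi|^2\big),
\]
where the first term is zero for $|x-\xi|\ge\rho$. If $C_1$ is large, every $\Phi_\xi$ is a nonnegative $C^2$ function in $\Omega$ with $\PP(D^2\Phi_\xi)\le0$ and $\Phi_\xi\le C\dist(\cdot,\partial\Omega)^{-\beta_0}$.

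Let $\delta>0$. The set $E=\{\xi\in\partial\Omega:\limsup_{x\to\xi}w(x)\ge\delta\}$ is a compact subset of $\Gamma$. Cover it by finitely many open balls $B_{r_i}(\xi_i)$ with $\xi_i\in E$, $r_i<\rho/2$ and $\sum r_i^{\beta_0}<\delta$. In $\Omega\cap B_{r_i}(\xi_i)$ we have $r_i^{\beta_0}\Phi_{\xi_i}\ge1\ge w$. So the Pucci subsolution $w-\delta-\sum r_i^{\beta_0}\Phi_{\xi_i}$ is nonpositive on all of $\partial\Omega$, and hence in $\Omega$. Thus $w\le\delta+C\delta\dist(\cdot,\partial\Omega)^{-\beta_0}$, and we let $\delta\to0$.
\end{proof}

\section{Homogenization in Bounded Domains}\label{sec:hom}

By \eqref{eq:pucci}, adding a fixed large multiple of $|x|^2$ to $\pm u^\e$ gives Pucci subsolutions. So the $u^\e$ are uniformly bounded. Let $u^*$ and $u_*$ be their half-relaxed limits in $\Omega$, as in (C).

\begin{lem}\label{lem:boundary}
Let $x_0\in\partial\Omega$ and $\mu^\pm=\mu^\pm(g(x_0,\cdot),F^{x_0},\nu_{x_0})$. Then
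\[
\mu^-\le\liminf_{\Omega\ni x\to x_0}u_*(x)\le\limsup_{\Omega\ni x\to x_0}u^*(x)\le\mu^+ .
\]
\end{lem}

\begin{proof}
We prove the upper bound; the lower one is symmetric. Given $\delta>0$, fix $R>0$ with $\mu_R^+<\mu^++\delta$, and let $\Omega_\e=\{x\in\Omega:\dist(x,\partial\Omega)>\e R\}$.

\medskip

1. We claim that there is $r>0$ such that
\begin{equation}\label{eq:layer}
u^\e\le\mu^++\delta\quad\text{on }\partial\Omega_\e\cap B_r(x_0),\quad\text{for all }\e<r.
\end{equation}
If not, there are $\e_j\to0$ and $\xi_j\in\partial\Omega$ with $\xi_j\to x_0$ and $u^{\e_j}(\xi_j+\e_jR\nu_{\xi_j})>\mu^++\delta$. Write $\xi_j/\e_j=z_j+p_j$ with $z_j\in\Z^n$ and $p_j\in[0,1)^n$, and put $X_j(y)=\e_j(z_j+y)$. By periodicity and homogeneity, $u_j=u^{\e_j}\circ X_j$ solves the Dirichlet problem in $D_j=X_j^{-1}(\Omega)$ with
\[
F_j(M,y)=F^{X_j(y)}(M,y)+\e_j^2f(X_j(y),y),\qquad\psi_j(y)=g(X_j(y),y).
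\]
The $D_j$ have tangent balls of radius comparable to $1/\e_j$, and $X_j\to x_0$ locally uniformly. So Lemma \ref{lem:stable} applies with $(\psi,F,\nu)=(g(x_0,\cdot),F^{x_0},\nu_{x_0})$. It gives
\[
\mu^++\delta\le\limsup_{j\to\infty}u_j(p_j+R\nu_{\xi_j})\le\mu_R^+,
\]
which contradicts the choice of $R$.

\medskip

2. The set $\Omega_\e$ is disjoint from an exterior ball of $\Omega$ at $x_0$. By \eqref{eq:layer}, \eqref{eq:pucci} and the uniform bound, $w=u^\e-\mu^+-\delta$ satisfies the hypotheses of Lemma \ref{lem:barrier}(b) with $D=\Omega_\e$, $p=x_0$ and $K$ independent of $\e<r$. Hence
\[
u^\e(x)\le\mu^++\delta+C'|x-x_0|^\alpha\quad\text{in }\Omega_\e,
\]
with $C'$ independent of $\e$. The same bound then holds for $u^*$ in $\Omega$. Let $x\to x_0$, and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The continuity of $\overline g$ off $\Gamma(\Omega)$ follows from part (i). By Lemmas \ref{lem:shrink} and \ref{lem:boundary}, both $u^*$ and $u_*$ tend to $\overline g(x_0)$ at each $x_0\in\partial\Omega\setminus\Gamma(\Omega)$. By (C) and (A), $u^*-u_*$ is a bounded Pucci subsolution, so Theorem \ref{thm:partial} gives $u^*\le u_*$. The reverse inequality holds by definition. Therefore $u^\e$ converges locally uniformly to $\overline u=u^*=u_*$, which is a bounded solution of \eqref{eq:hom}. Uniqueness follows from (A) and Theorem \ref{thm:partial}, applied to the difference of two bounded solutions.
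\end{proof}

\appendix
\section{Two Background Facts}

For completeness we verify (A), and that $\overline F$ satisfies (F1). Neither fact involves the boundary. The method is that of Ishii and Lions \cite{IL}; for continuous dependence estimates of this kind see Jakobsen and Karlsen \cite{JK} and Marchi \cite{M}. Constants here may depend on $L$ and $f$.

When variables are doubled with the penalty $\frac a2|y-y'|^2$, the theorem on sums \cite[Theorem 3.2]{CIL} provides matrices $X,Y$ with $X\xi\cdot\xi-Y\eta\cdot\eta\le3a|\xi-\eta|^2$ for all $\xi,\eta$. In particular $X\le Y$. Taking $|\eta|=1$ and $\xi=(1\pm s)\eta$ gives $s\|X\|\le\Tr(Y-X)+3as^2$ for $0\le s\le1$. Let $F$ satisfy (F1) and (F2), and suppose that $\sigma:=|y-y'|\le\lambda/L$. With $s=L\sigma/\lambda$ we obtain
\begin{equation}\label{eq:structure}
\begin{aligned}
F(M+Y,y')-F(M+X,y)&\le-\lambda\Tr(Y-X)+L\sigma(1+\|M\|+\|X\|)\\
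&\le C\big(\sigma(1+\|M\|)+a\sigma^2\big).
\end{aligned}
\end{equation}

\begin{proof}[Proof of \textup{(A)}]
Let $u$ be a subsolution and $v$ a supersolution, and let $u-v-\phi$ have a strict local maximum at $y_0$, where $\phi\in C^2$. As $a\to\infty$, the function $u(y)-\phi(y)-v(y')-\frac a2|y-y'|^2$ has local maxima $(y,y')\to(y_0,y_0)$ with $a|y-y'|^2\to0$ \cite[Lemma 3.1]{CIL}. At these points $F(X+D^2\phi(y),y)\le0\le F(Y,y')$. By (F2) and \eqref{eq:structure},
\[
-\PP(D^2\phi(y))\le F(Y,y')-F(X,y)\le o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(F1)} for $\overline F$]
Put $m=1+\|M\|$, and let $\chi,\chi'$ be periodic solutions in (C) for $(M,x)$ and $(M,x')$, where $x\ne x'$. Evaluating the equation at the extrema of $\chi$ gives $|\overline F(M,x)|\le Cm$. Periodicity and (B) on a large ball give $\osc\chi\le\frac12\osc\chi+Cm$. The function $U=\chi+\frac12My\cdot y$ solves $F^x(D^2U,y)=\overline F(M,x)-f(x,y)$. Caffarelli's interior gradient estimate \cite[Corollary 5.7 and Theorem 8.3]{CC} bounds $|DU|$ locally by the oscillation of $U$ and the supremum of the right side. So $\chi$ has Lipschitz constant at most $Cm$.

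Take $a=m/|x-x'|$. By periodicity, $\chi(y)-\chi'(y')-\frac a2|y-y'|^2$ attains its maximum. At a maximum point we have $|y-y'|\le Cm/a=C|x-x'|$ and
\[
G(M+X,x,y)\le\overline F(M,x),\qquad G(M+Y,x',y')\ge\overline F(M,x').
\]
If $|x-x'|\le c$, then \eqref{eq:structure} applies to $G$ in the joint variable $(x,y)$, with $\sigma\le C|x-x'|$. It gives $\overline F(M,x')-\overline F(M,x)\le Cm|x-x'|$. Exchanging $x$ and $x'$, and subdividing longer segments, proves (F1).
\end{proof}

\end{document}
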